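\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\af}{\mathbb A}
\newcommand{\reg}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\emptyset}{\varnothing}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}

\begin{document}

\title[The stable Nash problem]{Homotopy invariance of the stable Nash problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which closed manifolds become the real part of a smooth projective rational variety after multiplication by spheres. We prove that, in every dimension, the answer depends only on the homotopy type of the manifold, and that the property can be pulled back along acyclic maps. In particular, it holds for all homology spheres.
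\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Real algebraic varieties and regular maps are understood as in \cite{BCR}. A \emph{model} of a closed connected smooth manifold $M$ is a nonsingular real algebraic variety $X$ diffeomorphic to $M$. By resolution of singularities, a model is the real part of a smooth projective variety. It is \emph{rational} if its function field $\rr(X)$ is purely transcendental over $\rr$, and \emph{stably rational} if $X\times S^b$ is rational for some $b\geq1$.

Nash asked whether every closed connected manifold has a rational model \cite{Na}. For surfaces, Comessatti had already shown that the exceptions are the orientable surfaces of genus at least $2$ \cite{Co}. In his study of the real conic bundles $x^2+y^2=g(z)$, Mangolte asked whether a surface can have several rational models \cite{Ma}. Biswas and Huisman proved that it cannot \cite{BH}.

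In higher dimension, even existence is poorly understood. Koll\'ar showed that few orientable $3$-manifolds have a rational model \cite{Ko1}. By a theorem of Viterbo and Eliashberg, a hyperbolic manifold of dimension at least $3$ has none \cite{Kh}. On the positive side, Benedetti and Marin in dimension $3$ \cite{BM}, and Mikhalkin in general \cite{Mi}, connected any closed connected manifold to a sphere by differentiable blow-ups and blow-downs. In dimension $3$, Koll\'ar obtained algebraic models by giving up projectivity \cite{Ko2}.

\bigskip
Here we keep smoothness and projectivity, and we allow stabilization instead. We say that $M$ has the \emph{stable Nash property} if $M\times S^{a_1}\times\dots\times S^{a_j}$ has a rational model for some positive integers $a_1,\dots,a_j$.

Recall that a map is \emph{acyclic} if its homotopy fibre has the integral homology of a point. Examples are homotopy equivalences, and integral homology equivalences with simply connected target.

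\begin{theo}\label{theo:main}
Let $M\to M'$ be an acyclic map between closed connected manifolds. If $M'$ has the stable Nash property, then so does $M$. In particular, the stable Nash property depends only on the homotopy type.
\end{theo}

\begin{cor}\label{cor:spheres}
The following closed connected manifolds have the stable Nash property:
\begin{enumerate}
\item every integral homology sphere, of any dimension;
\item every manifold with an acyclic map to a product of spheres and of real, complex or quaternionic Grassmannians, for instance every homotopy torus and every homotopy projective space.
\end{enumerate}
\end{cor}

The spheres cannot be omitted, since hyperbolic homology $3$-spheres have no rational model. We do not decide whether all closed connected manifolds have the stable Nash property.

\bigskip
Theorem~\ref{theo:main} rests on a birational criterion. A \emph{regular diffeomorphism} is a regular map which is a $\cC^\infty$ diffeomorphism. Its inverse need not be regular. Such maps are produced by approximation, and their source may well be of general type when their target is rational.

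\begin{theo}\label{theo:criterion}
Let $Y$ be a model of $M$. Assume that $Y$ is birational to a compact nonsingular variety which admits a regular diffeomorphism onto a rational one. Then $M\times S^a$ has a stably rational model for some $a\geq 1$. Hence $M\times S^a\times S^b$ has a rational model for some $b\geq1$.
\end{theo}

Thus one may blow down on an irrational variety and still recover a rational one. The difficulty is that the subvarieties to be contracted have singular images in the rational variety, with non-real branches through real points. For subvarieties of $\rr^n$ of codimension at least $2$, Banecki removes such points by pushing them to infinity \cite{Ba3}. Our varieties are compact and the subvarieties are divisors, so we proceed differently.

We embed $M$ in a rational variety in such a way that a tubular neighbourhood is birationally a family of convex bodies, which degenerate over a subvariety $Z$ of the base. We then add variables and tilt the family, so as to lower the dimension of $Z$ (Sections~\ref{sec:rational} to~\ref{sec:criterion}). When $Z$ is empty, the family has a rational section. An equation $z_1^2+\dots+z_m^2=G$, of the same shape as the conic bundles of \cite{Ma}, then defines a stably rational variety (Section~\ref{sec:squares}). The stable rationality of such equations over a line is studied in \cite{CP}.

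We will use two approximation theorems.

\begin{theo}[{\cite[Th.~2.8.4]{AK}, \cite{BT}}]\label{theo:tognoli}
Let $f$ be a $\cC^\infty$ map from a closed manifold $M$ to a nonsingular real algebraic variety. If $f$ is cobordant to a regular map, then $M$ has a model on which $f$ is $\cC^\infty$-close to a regular map.
\end{theo}

\begin{theo}[\cite{Ba1,Ba2}]\label{theo:banecki}
A $\cC^\infty$ map from a compact nonsingular variety to a nonsingular rational variety which is homotopic to a regular map is a $\cC^\infty$ limit of regular maps.
\end{theo}

\medskip
\paragraph{\textbf{Convention.}}
The letters $X,Y,P,V$ denote compact, connected, nonsingular real algebraic varieties, and $\reg(X)$ is the ring of regular functions on $X$. A property holds at \emph{general} points if it holds outside a proper Zariski closed subset. A rational function is \emph{of class $\cC^2$} on an open set if it extends to a $\cC^2$ function there.

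\section{Sums of squares over convex domains}\label{sec:squares}

Let $q$ be the sum of $2^j$ squares. By Pfister's theorem, the nonzero values of $q$ over a field form a group, and they are similarity factors of $q$. In a function field over $\rr$ of transcendence degree less than $j$, every element which is positive at general real points is a value of $q$ (Artin, Pfister). By Springer's theorem, an element which becomes a value of $q$ over an extension of odd degree is already one. See \cite{La} for these facts.

The auxiliary variety $T$ below is modelled on the torsors used for conic bundle surfaces in \cite{BCSS}.

\begin{prop}\label{prop:convex}
Let $K=\rr(X)$, and let $G\in K(s_1,\dots,s_r)$ be regular at a point $s^0\in K^r$. Assume that for general $x\in X$ there is a closed ellipsoid $D_x\subset\rr^r$ such that:
\begin{enumerate}
\item $G(x,\cdot)$ is of class $\cC^2$ near $D_x$, with negative definite Hessian;
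\item $G(x,\cdot)$ is negative on $\partial D_x$ and at general points outside $D_x$;
\item $s^0(x)\in D_x$ and $G(x,s^0(x))>0$.
\end{enumerate}
Then, for some $m\geq2$, the variety $z_1^2+\dots+z_m^2=G$ is stably rational over $K$.
\end{prop}

\begin{proof}
Write $G(s^0)=|y^0|^2$ with $y^0\in K^k$. The function $H=G(s)-|y|^2$ on $\af^{r+k}_K$ vanishes at $o=(s^0,y^0)$, and $d_oH\ne0$. Parametrize the lines through $o$ as $o+e/\tau$, where $d_oH(e)=1$. Then $K(s,y)=K_1(\tau)$, where $K_1=K(e)$ is purely transcendental over $K$.

Up to a square and a constant, $H$ is a monic squarefree polynomial $p\in K_1[\tau]$. By convexity, for general real $(x,e)$ the function $H$ changes sign exactly once on the $\tau$-line, from negative to positive. So $p$ has exactly one real root, and its degree $d$ is odd. Let $\Lambda=K_1[\theta]/(p(\theta))$. In each field factor of $\Lambda(\tau)$, the element $(\tau-\theta)H$ is positive at general real points. It is therefore a value of the sum $q$ of $N=2^j$ squares, for $j$ large. We also take $N>d$.

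Consider the varieties over $K_1(\tau)$
$$
Q=\{q(z)=H\},\qquad T=\{\xi\in\Lambda^N \mid q(\xi)=\tau-\theta\},
$$
the second being a Weil restriction. Over the function field of $Q$, the variety $T$ has a point, by multiplicativity of $q$. Over the function field of $T$, the element $H$ becomes a value of $q$ after tensoring with $\Lambda$. Since $d$ is odd, $Q$ has a point over that field. Smooth quadrics with a point are rational, and so are their Weil restrictions. Hence $Q$ and $T$ are stably birational. It remains to show that $T$ is stably rational over $K_1$, for then $m=N+k$ will do.

Let $u\in\af^N$. Since $q(u)$ is a similarity factor of $q$, the product $T\times\af^N$ is birational to the irreducible $K_1$-variety
$$
T'=\{(\tau,\xi,u)\mid q(\xi)=(\tau-\theta)q(u),\ p(\tau)q(u)\neq0\}.
$$
Put $\tau_0=2+\sum(1+p_i^2)$, where the $p_i$ are the coefficients of $p$. Then $\tau_0-\theta$ is invertible and positive at general real points, so it is a similarity factor of $q$ over $\Lambda$. Let $\beta$ be its inverse. After a linear change of $\xi$, the equation reads $q(\xi)=(1+(\tau-\tau_0)\beta)q(u)$. Setting $\xi=u+\eta$ and $\mu=(\tau-\tau_0)q(u)$, we get
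$$
2\langle u,\eta\rangle+q(\eta)=\mu\beta .
$$
These $d$ scalar equations are affine in $(u,\mu)$, and they have rank $d$ where the components of $\eta$ span $\Lambda$. This open subset of $T'$ is not empty. Indeed, for $\tau=\tau_0$ a geometric point of it consists of $u$ and of $d$ points $\xi^i$ of the quadric $q=q(u)$ such that the $\xi^i-u$ are independent. So $T'$ is birational to an affine bundle over the space of all $\eta$, and it is rational.
\end{proof}

\section{Rational functions of class $\cC^2$}\label{sec:rational}

Let $Z\subsetneq P$ be a nonempty Zariski closed subset. We write $|f|_2$ for the pointwise size of a function $f$ and of its first two derivatives. We say that $f$ is \emph{$k$-flat along $Z$} if $|f|_2=O(\dist(\cdot,Z)^k)$. For $k\ge3$, a $\cC^2$ function on $P\setminus Z$ which is $k$-flat extends by zero to a $\cC^2$ function.

We use the \L ojasiewicz inequality in the following form \cite[\S2.6]{BCR}. Let $d\geq 0$ be a regular function with zero set $Z$. If $\varphi,\psi$ are continuous semialgebraic functions on $P\setminus Z$, and $\varphi$ vanishes wherever $\psi$ does, then
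\begin{equation}\label{eq:loj}
|\varphi|\leq C\,d^{-\mu}|\psi|^\alpha\quad\text{for some } C,\mu>0 \text{ and } 0<\alpha\leq1 .
\end{equation}

\begin{lem}\label{lem:regularize}
Let $f\in\rr(P)$ be of class $\cC^2$ on $P\setminus Z$. For every $k$, there is a function $f^\flat$, regular on $P\setminus Z$, such that $f-f^\flat$ is $k$-flat along $Z$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the Zariski closure of the set of points of $P\setminus Z$ at which $f$ is not regular. We argue by induction on $\dim\Sigma$, the case $\Sigma=\emptyset$ being trivial.

A continuous rational function on a nonsingular variety restricts to a rational function on every subvariety \cite[Prop.~8]{KN}. This applies to $f$ and to its first two derivatives. So there is a rational function $g_1/g_2$, with $g_2$ nonzero on each component of $\Sigma$, having the same $2$-jet as $f$ at general points of these components. Let $e$ be the sum of the squares of generators of the ideal of $\Sigma$, and put $g=g_1g_2/(g_2^2+e^2)$.

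Choose a Zariski closed $\Sigma_1\subset\Sigma$ of smaller dimension, containing $\Sigma\cap Z$ and the singular points of $\Sigma$, such that $g$ is regular off $\Sigma_1$ and the $2$-jet of $h=f-g$ vanishes on $\Sigma\setminus\Sigma_1$. Let $d\geq0$ be regular with zero set $Z\cup\Sigma_1$. Let $b\geq0$ be a denominator of $h$ with no zero outside $Z\cup\Sigma$. For positive integers $j,\nu,\nu'$, set
$$
\omega=\frac{d^\nu}{e^j+d^\nu},\qquad \omega'=\frac{d^{\nu'}}{b+d^{\nu'}},\qquad f_1=g+h(1-\omega)(1-\omega').
$$
The function $f_1$ is regular off $Z\cup\Sigma_1$, and $f-f_1=h\omega+h(1-\omega)\omega'$.

For $i\leq2$, the function $|D^ih|/e^{1-i/2}$ tends to $0$ along $\Sigma\setminus\Sigma_1$. By \eqref{eq:loj}, $|D^ih|\leq Cd^{-\mu}e^{1-i/2+\alpha}$. Also $|D^i\omega|\leq C\omega\,(e^{-1/2}+d^{-1})^i$. Hence
$$
|h\omega|_2\leq Cd^{-\mu-2}e^\alpha\omega\leq Cd^{-\mu-2+\nu\alpha/j}.
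$$
Fix $j$ so large that $e^{j-2}\leq Cd^{-\mu'}b^3$ for some $\mu'$, which is possible by \eqref{eq:loj}. Then $|h(1-\omega)|_2\leq Cd^{-\mu''}b^3$, where $\mu''$ depends on $\nu$, while $|\omega'|_2\leq Cd^{\nu'-2}b^{-3}$.

Taking first $\nu$ and then $\nu'$ large, we make $f-f_1$ as flat as we wish along $Z\cup\Sigma_1$. In particular $f_1$ is of class $\cC^2$ on $P\setminus Z$, and the induction hypothesis applies to it.
\end{proof}

A regular diffeomorphism $\pi\colon P\to X$ is \emph{birational along $Z$} if its complexification is injective on a dense Zariski open subset of the union of the top-dimensional components of $Z_\cc$. We regard $\rr(X)$ as a subfield of $\rr(P)$ by means of $\pi$.

\begin{lem}\label{lem:descend}
Assume that $\pi$ is birational along $Z$. Let $f\in\rr(P)$ be of class $\cC^2$ on $P\setminus Z$, and let $k\geq0$. There are a Zariski closed $Z_1\subset Z$ with $\dim Z_1<\dim Z$, and functions $a,\theta\in\rr(X)$ of class $\cC^2$ on $P\setminus Z$, such that $\theta>0$ on $P\setminus Z$, and such that $f-a$ and $\theta$ are $k$-flat along $Z$ near each point of $Z\setminus Z_1$.
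\end{lem}

\begin{proof}
By Lemma~\ref{lem:regularize}, we may assume that $f=b/e$, with $b,e\in\reg(P)$ and $e\neq0$ off $Z$. Let $k'$ be a large integer, and let $\overline Z\subset X$ be the Zariski closure of $\pi(Z)$.

At the generic points of the top-dimensional components of $Z$, the map $\pi$ is \'etale, injective, and preserves residue fields. So it identifies the completed semilocal rings. Thus there are $b_0,e_0,c\in\reg(X)$, with $c$ nonzero on each top-dimensional component of $\overline Z$, such that $cb-b_0$ and $ce-e_0$ vanish to order $k'$ on $Z\cap\{c\ne0\}$. By birationality, $\overline Z\setminus\pi(Z)$ has dimension less than $\dim Z$. Multiplying $b_0,e_0,c$ by a common factor, we may assume that $c$ vanishes on this set.

Put $Z_1=Z\cap\{c=0\}$. Let $\eta\in\reg(X)$ be nonnegative, with zero set $\overline Z$, and vanishing there to order $k'$. Set
$$
a=\frac{b_0e_0c^{2j}}{e_0^2c^{2j}+\eta},\qquad\theta=\frac{\eta}{c^{2j}+\eta}.
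$$
These functions are regular off $\overline Z$. On $X\setminus\pi(Z)$, the function $c$ vanishes wherever $\eta$ does. By \eqref{eq:loj}, for $j$ large, $a$ and $1-\theta$ extend by zero as $\cC^2$ functions across $\overline Z\setminus\pi(Z)$.

Near a point of $Z\setminus Z_1$ we have
$$
a=\frac{(b+\epsilon_1)(e+\epsilon_2)}{(e+\epsilon_2)^2+\epsilon_3},
$$
where the $\epsilon_i$, like $\theta$, are smooth and vanish to order $k'$ on $Z$. Since $|e|$ is bounded below by a multiple of a fixed power of $\dist(\cdot,Z)$, the lemma follows for $k'$ large.
\end{proof}

\section{Moving a regular diffeomorphism}\label{sec:moving}

In this section $X$ is \emph{uniformly rational}, that is, covered by Zariski open sets isomorphic to Zariski open subsets of $\rr^n$. This holds for iterated blow-ups of $\pp^n$ along smooth centres, see \cite{Gr,BB} and \cite[Ex.~1.3]{Ku}. The first lemma is a birational version of the sprays of \cite{Gr,BK,Ba1}.

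\begin{lem}\label{lem:spray}
There are an integer $l$ and a birational self-map $\Theta=(\sigma,\omega)$ of $X\times\rr^l$ with the following properties. It is a regular local diffeomorphism near $X\times0$, it is the identity on $X\times 0$, and $\partial_w\sigma(x,0)$ is surjective for all $x\in X$.
\end{lem}

\begin{proof}
Embed $X$ in a Euclidean space, and let $\varphi\colon U\to\rr^n$ be one of the charts. Each ambient coordinate has the form $R\circ\varphi$, with $R$ regular on $\varphi(U)$. We can write
$$
R(\varphi(x)+w)-R(\varphi(x))=\frac{A(x,w)}{1+B(x,w)},
$$
where $A,B$ are polynomials in $w$, without constant term, whose coefficients are regular on $U$. Choose a polynomial $c$ on $X$, with no zero in $U$, whose products with all these coefficients are regular on $X$. Put
$$
\sigma(x,w)=\varphi^{-1}\bigl(\varphi(x)+c(x)^3w\bigr),\qquad \omega(x,w)=\frac{c(x)^3}{c(\sigma(x,w))^3}\,w .
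$$
Near $X\times0$, the difference $\sigma(x,w)-x$ is $c(x)^2$ times a regular map vanishing for $w=0$. So $\sigma$ is regular there, and so is $(c\circ\sigma)/c$, which equals $1$ for $w=0$. The map $(\sigma,\omega)$ is birational, being conjugate to $(\varphi,w)\mapsto(\varphi+w,w)$. It has the required properties, except that $\partial_w\sigma$ is only known to be surjective over $U$. It remains to compose these maps for a finite cover of $X$, using a separate block of variables $w$ for each chart.
\end{proof}

\begin{lem}\label{lem:generic}
Let $\pi\colon P\to X$ be a regular diffeomorphism and let $Z\subsetneq P$ be Zariski closed. There are arbitrarily $\cC^1$-small regular maps $w_0\colon P\to\rr^l$ such that $\sigma(\pi,w_0)$ is birational along $Z$.
\end{lem}

\begin{proof}
Embed $P$ in $\rr^h$, and take for $w_0$ a small general affine map $\rr^h\to\rr^l$. There is a dense open $Z^\circ\subset Z_\cc$ such that, for $p\in Z^\circ$, the map $\sigma$ is regular at $(\pi(p),w_0(p))$ and submersive in $w$. Indeed, this is true for $w_0=0$.

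The values of an affine map at two distinct points can be prescribed independently. So the equality $\sigma(\pi(p),w_0(p))=\sigma(\pi(p'),w_0(p'))$ imposes $n$ independent conditions on $w_0$ when $p\neq p'$ lie in $Z^\circ$. For general $w_0$, the pairs which satisfy it form a set of dimension at most $2\dim Z-n<\dim Z$.
\end{proof}

\section{The birational criterion}\label{sec:criterion}

This section is devoted to Theorem~\ref{theo:criterion}. Let $n=\dim Y\geq1$.

\begin{lem}\label{lem:resolve}
Under the hypothesis of Theorem~\ref{theo:criterion}, there are a surjective birational regular map $\kappa\colon P\to Y$ and a regular diffeomorphism $\pi\colon P\to X$, with $X$ uniformly rational.
\end{lem}

\begin{proof}
Let $Y_1\to X_1$ be the given regular diffeomorphism, so that $\rr(Y)=\rr(Y_1)$ is finite over $\rr(X_1)$. Each coordinate $u$ of an embedding of $Y$ in a Euclidean space satisfies an equation $\sum a_iu^i=0$ over $\rr(X_1)$. By Hironaka's theorem, there is an iterated blow-up $X$ of $\pp^n$ along smooth centres on which a birational map to $X_1$, and the maps $[a_0:a_1:\cdots]$, become morphisms. Put $P=Y_1\times_{X_1}X$. Then $P$ is nonsingular, $\rr(P)=\rr(Y)$, and $P\to X$ is a regular diffeomorphism.

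Near any $p\in P$, we may assume that the $a_i$ are regular and do not all vanish at $p$. Choose a real number $c>\sup|u|$ with $\sum a_i(p)c^i\neq0$. Then $1/(u-c)$ is integral over the local ring at $p$, hence regular. It is bounded away from zero, so $u$ is regular at $p$. This defines $\kappa$, whose image is compact and dense.
\end{proof}

From now on $X$ and $P\subset\rr^h$ are fixed, but $\pi$ will vary. Products and quotients of vectors are taken coordinatewise, and $\dim\emptyset=-1$.

\begin{defin}\label{def:pres}
Let $M\subset V$ be a compact submanifold of codimension $r$ with trivial normal bundle, and let $Z\subsetneq P$ be Zariski closed. A \emph{presentation} of $(V,M)$ with \emph{singular set} $Z$ consists of a regular diffeomorphism $\pi\colon P\to X$, a birational map $\Phi\colon X\times\rr^r\dasharrow V$, and vectors $y,\Delta\in\rr(P)^r$, subject to the following conditions.
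\begin{enumerate}
\item[(a)] On $P\setminus Z$, the vector $y$ is of class $\cC^2$, and each $\Delta_i$ is the $2^{1+\dim Z}$-th power of a nowhere vanishing rational function of class $\cC^2$.
\item[(b)] For some ball $D\subset\rr^r$ centred at $0$, the rational map
$$
v(p,\tau)=\Phi\bigl(\pi(p),\,y(p)+\Delta(p)\tau\bigr)
$$
is of class $\cC^2$ on $P\times D$. We have $v^{-1}(M)=P\times0$, each $v(p,\cdot)$ is transverse to $M$, and $v$ maps neighbourhoods of $P\times0$ onto neighbourhoods of $M$.
\item[(c)] There is a rational map $\beta\colon V\dasharrow\rr^h$ such that $\beta\circ v$ is of class $\cC^2$ on $P\times D$, and $(\beta\circ v)(p,\tau)=p$ whenever $p\in Z$ or $\tau=0$.
\end{enumerate}
\end{defin}

We will shrink $D$ without further mention.

\begin{lem}\label{lem:start}
The manifold $M$ embeds as a hypersurface in a variety $V$ in such a way that $(V,M)$ has a presentation.
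\end{lem}

\begin{proof}
Let $K=\rr(X)$ and $L=\rr(P)=\rr(Y)$. Choose $y\in\reg(Y)$ with $L=K(y)$, and let $f\in K[s]$ be its minimal polynomial. Denote by $u=(u_i)$ the coordinates of $Y$ and by $p=(p_i)$ those of $P$. For each of these functions $g$, choose $g^\sharp\in K[s]$ with $g^\sharp(y)=g$.

Choose a polynomial $e=e(u)$, nonzero on $Y$, whose products with the coefficients of the polynomials
$$
g^\sharp(y+T)-g,\qquad f(y+T)/f'(y),\qquad f'(y+T)/f'(y)
$$
are regular on $Y$. Put $\mu=2^{n+1}$ and $\Delta=e^\mu$, and embed $K(s)$ in $L(\tau)$ by $s=y+\Delta\tau$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
g^\sharp(s)\in g+e^{\mu-1}\tau\,\reg(Y)[\tau].
\end{equation}
It follows that $e(u^\sharp(s))/e$ belongs to $1+\tau\reg(Y)[\tau]$. The same holds for $f'(s)/f'(y)$ and for $f(s)/(f'(y)\Delta\tau)$. Hence
$$
t=\frac{f(s)}{f'(s)\,e(u^\sharp(s))^\mu}\in K(s)
$$
is regular on $Y\times\rr$ near $Y\times0$, with $t=\tau+O(\tau^2)$. The map $(u^\sharp(s),t)$ is therefore a regular immersion near $Y\times0$, and it is injective on $Y\times0$.

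Let $V_0$ be the normalization, in the field $K(s)$, of the Zariski closure of its image. The map lifts to a map $j$ to $V_0$, regular near $Y\times0$. This lift is dominant and unramified, and $V_0$ is normal, so it is \'etale. Thus $V_0$ is smooth along $j(Y\times0)$. Let $V$ be the real part of a smooth projective model of $V_0$ which is unchanged there. Then $j$ is a diffeomorphism from a neighbourhood of $Y\times0$ onto an open subset of $V$. We identify $M$ with $j(Y\times0)$.

The equality $\rr(V)=K(s)$ defines $\Phi$, and $v=j\circ(\kappa\times\id)$. Conditions (a) and (b) hold with $Z=\{e\circ\kappa=0\}$. By \eqref{eq:taylor}, condition (c) holds with $\beta=p^\sharp(s)$.
\end{proof}

The next lemma is the main step. The new variables are squeezed so strongly along $Z$ that tilting the projection in their direction does not disturb the old ones.

\begin{lem}\label{lem:tilt}
If $(V,M)$ has a presentation with singular set $Z\neq\emptyset$, then $(V\times\pp^l,M\times0)$ has a presentation with singular set $Z$ whose regular diffeomorphism is birational along $Z$.
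\end{lem}

\begin{proof}
Let $d\geq0$ be regular on $P$ with zero set $Z$. Put $\delta=d^\mu$, where $\mu$ is a large power of $2$, to be specified below.

\emph{Step 1. For every $b\in\reg(P)$ there is $\hat b\in\rr(V)$ such that $(\hat b\circ v-b)/\delta$ is of class $\cC^2$ on $P\times D$ and vanishes on $P\times0$.}

Let $F=(F_i)$ generate the ideal of the graph $\{(\pi(p),p)\}$ in $X\times\rr^h$. The partial derivative $J=\partial_uF(x,u)$ is injective along the graph, because $\pi$ is a local diffeomorphism. So the Newton map
$$
\mathcal N(x,u)=u-(J^{T}J)^{-1}J^{T}F(x,u)
$$
is regular near the graph, and $\mathcal N(\pi(p),p+\epsilon)=p+O(|\epsilon|^2)$.

Let $x\colon V\dasharrow X$ be the first component of $\Phi^{-1}$. Define $\beta_0=\beta$ and $\beta_{i+1}=\mathcal N(x,\beta_i)$. Extend $b$ to a regular function on $\rr^h$, and put $\hat b=b\circ\beta_i$. Then $\hat b\circ v-b$ is an analytic function of $p$ and of $\epsilon=\beta\circ v-p$, which vanishes to order $2^i$ for $\epsilon=0$. By (c), it vanishes on $P\times0$ and is $(2^i-2)$-flat along $Z\times D$. It suffices to take $i$ large.

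\emph{Step 2. The new data.} Take $\Theta$ and $w_0$ as in Section~\ref{sec:moving}. We choose $w_0$ so small that $\tilde\pi=\sigma(\pi,w_0)$ is a diffeomorphism, and that $\Theta$ is a diffeomorphism near the graph of $w_0\circ\pi^{-1}$. Put $\tilde w_0=\omega(\pi,w_0)$. Let $\tilde\Phi$ be the inverse of the birational map $V\times\rr^l\dasharrow X\times\rr^r\times\rr^l$ given by
$$
(\Phi(x,s),t)\longmapsto(\sigma(x,w),\,s,\,\omega(x,w)),\qquad w=\hat w_0+\hat\delta\, t,
$$
where $\hat w_0$ and $\hat\delta$ are evaluated at $\Phi(x,s)$. Put $\tilde y=(y,\tilde w_0)$ and $\tilde\Delta=(\Delta,\delta,\dots,\delta)$. Condition (a) is clear.

\emph{Step 3. The new map $\tilde v$.} We have $\tilde v(\tilde p,\tilde\tau,\rho)=(v(p,\tau),t)$, where $p,w,\tau,t$ are determined by
\begin{gather*}
\Theta(\pi(p),w)=\bigl(\tilde\pi(\tilde p),\ \tilde w_0(\tilde p)+\delta(\tilde p)\rho\bigr),\\
\tau=\frac{y(\tilde p)-y(p)+\Delta(\tilde p)\tilde\tau}{\Delta(p)},\qquad
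t=\frac{w-\hat w_0(v(p,\tau))}{\hat\delta(v(p,\tau))}.
\end{gather*}

By the first equation, $p$ and $w-w_0(p)$ are analytic functions of $\tilde p$ and of $\delta(\tilde p)\rho$. They equal $\tilde p$ and $0$ when the second argument vanishes. The derivative of $w-w_0(p)$ in that argument is invertible, since $\Theta$ maps the graph of $w_0\circ\pi^{-1}$ onto the graph of $\tilde w_0\circ\tilde\pi^{-1}$. In particular $d(p)/d(\tilde p)$ is analytic, and equals $1$ for $\rho=0$. Hence
$$
\rho'=(w-w_0(p))/\delta(p)
$$
is an analytic function of $(\tilde p,\rho)$, which vanishes for $\rho=0$ and has invertible derivative in $\rho$ there.

Let $\varphi$ be one of $y,\Delta,1/\Delta$, or a derivative of order at most $2$ of one of them. By \eqref{eq:loj}, applied on $P$ and on $P\times P$,
$$
|\varphi(\tilde p)|\le Cd(\tilde p)^{-\nu},\qquad|\varphi(p)-\varphi(\tilde p)|\leq Cd(\tilde p)^{-\nu}|p-\tilde p|^\alpha,
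$$
with $\nu$ and $\alpha$ independent of $\mu$. On the other hand, $|p-\tilde p|_2=O(d^{\mu-2})$. So for $\mu$ large, $\tau-\tilde\tau$ is $3$-flat along $\{\tilde p\in Z\}$. Thus $\tau$ is of class $\cC^2$, and $\tau=\tilde\tau$ for $\rho=0$.

Finally, Step 1 gives $t=(\rho'-\epsilon_1)/(1+\epsilon_2)$, where the $\epsilon_i$ are $\cC^2$ functions of $(p,\tau)$ which vanish for $\tau=0$.

Both maps $(\tilde p,\tilde\tau,\rho)\mapsto(p,\tau,\rho')$ and $(p,\tau,\rho')\mapsto(p,\tau,t)$ are therefore of class $\cC^2$ near $P\times0$. They fix $P\times0$ pointwise, and their normal derivatives are block triangular and invertible. So $\tilde v=(v\times\id)\circ\chi$, where $\chi$ is a $\cC^2$ diffeomorphism between neighbourhoods of $P\times0$ which is the identity on $P\times 0$. This gives (b). Since $p=\tilde p$ when $\tilde p\in Z$, condition (c) holds with the same $\beta$.
\end{proof}

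\begin{lem}\label{lem:shrink}
If $(V,M)$ has a presentation with singular set $Z\neq\emptyset$ in which $\pi$ is birational along $Z$, then it has a presentation whose singular set has smaller dimension.
\end{lem}

\begin{proof}
Write $\Delta_i=f_i^{2j}$ with $j=2^{\dim Z}$, as in (a). Apply Lemma~\ref{lem:descend}, with $k$ large, to $y_i$ and to $f_i$. We obtain approximations $a_i$ of $y_i$ and $b_i$ of $f_i$, a function $\theta$, and, after taking a union, a single set $Z_1\subset Z$. Put $\Delta_i^0=(b_i^2+\theta)^j$.

These functions belong to $\rr(X)$, so $s_i\mapsto(s_i-a_i)/\Delta_i^0$ is a birational change of coordinates on $X\times\rr^r$. It leaves $v$ unchanged, provided that we replace $y_i$ and $\Delta_i$ by
$$
y_i'=\frac{y_i-a_i}{\Delta_i^0},\qquad\Delta_i'=\Bigl(\frac{f_i^2}{b_i^2+\theta}\Bigr)^{j}.
$$
Off $Z$, the functions $y'_i$ and $f_i^2/(b_i^2+\theta)$ are of class $\cC^2$, and the second is positive. By \eqref{eq:loj}, for $k$ large they are $3$-flat perturbations of $0$ and of $1$ near each point of $Z\setminus Z_1$. So (a) holds for $Z_1$. Conditions (b) and (c) persist.
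\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:criterion}]
Start from Lemma~\ref{lem:start}, and apply Lemmas~\ref{lem:tilt} and~\ref{lem:shrink} alternately. After at most $n$ rounds, we reach a pair $(V,M)$ having a presentation with empty singular set. Now $y$ and $\Delta$ are of class $\cC^2$ on all of $P$, and the $\Delta_i$ do not vanish.

Let $t$ be the projection onto $\rr^r$ of a trivialized tubular neighbourhood of $M$. By (b), we may take $D$ closed and so small that every function $|t\circ v(p,\cdot)|^2$ has positive definite Hessian on $D$. Choose $\varepsilon>0$ such that $|t\circ v|>2\varepsilon$ on $P\times\partial D$ and $\{|t|\leq2\varepsilon\}\subset v(P\times D)$. Let $G_0$ be a smooth function on $V$ which equals $\varepsilon^2-|t|^2$ near $v(P\times D)$ and is negative elsewhere. Let $G\in\reg(V)$ be $\cC^2$-close to $G_0$.

We apply Proposition~\ref{prop:convex} to $G\circ\Phi$ and to the ellipsoids $D_{\pi(p)}=y(p)+\Delta(p)D$. Condition (1) is clear. Condition (2) holds because $\Phi$ is birational and $\{G\geq0\}\subset v(P\times D)$. For (3), let $s^0\colon X\to\rr^r$ be a regular map uniformly close to the continuous map $y\circ\pi^{-1}$. After adding a small general constant to $s^0$, the function $G\circ\Phi$ is regular at this point.

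Hence $\{|z|^2=G\}\subset V\times\rr^m$ is stably birational to $X$ for some $m$. This variety is compact and nonsingular. It is diffeomorphic to $\{|z|^2=G_0\}=M\times S^{r+m-1}$.
\end{proof}

\section{Homotopy equivalences and acyclic maps}\label{sec:acyclic}

We will use twice the following consequence of the $s$-cobordism theorem. The product of $S^1$ with an $h$-cobordism of dimension at least $5$ is a trivial cobordism.

\begin{prop}\label{prop:homotopy}
The stable Nash property depends only on the homotopy type.
\end{prop}

\begin{proof}
After multiplying by spheres, we may assume that $M$ is homotopy equivalent to a rational variety $X$. As in \cite{Mz}, for $k$ large, realize the equivalence by an embedding of $X$ in the interior of $M\times D^k$. Let $\xi$ be its normal bundle. The complement of a tubular neighbourhood of $X$ in $M\times D^{k+1}$ is an $h$-cobordism between the sphere bundle $S(\xi\oplus\rr)$ and $M\times S^k$. So it suffices to prove that $S(\xi\oplus\rr)$ has the stable Nash property.

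The Stiefel--Whitney classes of a closed manifold are homotopy invariants, so $w(\xi)=1$. Hence a classifying map $\gamma$ of $\xi$, with values in a Grassmannian, is zero on reduced cohomology modulo $2$. The map $(\id,\gamma)$ thus has the same Whitney numbers as the regular map $(\id,\mathrm{const})$, and the two are cobordant \cite{CF}. Theorem~\ref{theo:tognoli} provides a regular diffeomorphism $Y_0\to X$ such that the pull-back $\xi_0$ of $\xi$ is an algebraic subbundle of a trivial bundle.

The variety $Y=S(\xi_0\oplus\rr)$ is a model of $S(\xi\oplus\rr)$. By stereographic projection, it is birational to $Y_0\times S^k$, which has a regular diffeomorphism onto $X\times S^k$. We conclude by Theorem~\ref{theo:criterion}.
\end{proof}

To remove the kernel of an acyclic map on fundamental groups, we flip circles, in the spirit of \cite{BM,Ko2}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
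We may assume that $\dim M\geq5$. The map $\pi_1(M)\to\pi_1(M')$ is onto, its kernel $\Gamma$ is perfect, and $M'$ is the plus construction of $M$ with respect to $\Gamma$.

The manifold plus construction \cite{GT} gives a compact cobordism $W$ from $M$ to a manifold $M''$ such that $M''\to W$ is a homotopy equivalence, and $\pi_1(M)\to\pi_1(W)$ is onto with kernel $\Gamma$. By duality $M\to W$ is acyclic, so $M''$ is homotopy equivalent to $M'$. By Proposition~\ref{prop:homotopy}, after multiplying $W$ by spheres, we may assume that $M''$ is a rational variety $X$, of even dimension $n\geq6$.

The group $\Gamma$ is generated by squares, and it is normally generated in $\pi_1(M)$ by finitely many elements. So there are $g_1=1,g_2,\dots,g_r\in\Gamma$, with $r$ even, whose squares normally generate $\Gamma$. Choose a regular map $t\colon X\to\cc^{n/2}$ with exactly $r$ zeros $x_1,\dots,x_r$, all transverse. To obtain one, approximate a smooth map having $r/2$ cancelling pairs of zeros.

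\emph{Step 1. A flip.} Let $X^-=X\times S^1$, with $S^1\subset\cc$. Let $\mathcal T$ be the space of pairs $(w,u)\in(\cc^{n/2}\setminus0)\times\cc$ modulo $(w,u)\sim(\lambda w,u/\lambda)$, for $\lambda\in\rr^*$. It is an algebraic vector bundle of rank $2$ over $\pp^{n-1}(\rr)$. Put
$$
X^+=\{(x,[w,u])\in X\times\mathcal T\mid t(x)=uw\}.
$$
This variety is compact. It is nonsingular, because $uw$ is a submersion where it is nonzero, and $t$ is a submersion at its zeros. Over $\{t\neq0\}$, the formula $\zeta=\bar u/u$ identifies $X^+$ with $X^-$. So $X^+$ is rational. The regular maps $c^\pm\colon X^\pm\to X\times\cc^{n/2}$ given by
$$
c^-(x,\zeta)=(x,\zeta t(x)),\qquad c^+(x,[w,u])=(x,\bar uw)
$$
agree over $\{t\ne0\}$, where they are embeddings. They contract the fibres over the points $x_i$.

Let $U^\pm\subset X^\pm$ be the subsets $\{|t|\leq\varepsilon\}$, for $\varepsilon$ small. Each component of $U^-$ is $D^n\times S^1$. The corresponding component of $U^+$ is a disk bundle over $\pp^{n-1}(\rr)$ with the same boundary. Its fundamental group is $\z/2$, generated by the factor $S^1$ of the boundary.

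\emph{Step 2. An $h$-cobordism.} Let $W^-=W\times S^1$. Since $g_i$ is trivial in $\pi_1(W)$, there are disjoint embedded annuli in $W^-$ joining the circles $x_i\times S^1$ to loops of $M\times S^1$ in the classes $(g_i,1)\in\pi_1(M)\times\z$. They have a tubular neighbourhood $U^-\times[0,1]$ extending $U^-$.

Let $W_0$ and $X_0$ be the closures of the complements of $U^-\times[0,1]$ in $W^-$ and of $U^-$ in $X^-$. The annuli have codimension $n\geq3$, so removing them does not change fundamental groups. By excision, $X_0\to W_0$ is a homotopy equivalence. After decreasing $\varepsilon$, we therefore obtain a smooth retraction $\rho^-\colon W^-\to X^-$ such that the inverse image of $U^-$ is $U^-\times[0,1]$, on which $\rho^-$ is the projection.

Replace $U^-\times[0,1]$ by $U^+\times[0,1]$. This gives a cobordism $W^+$ from a manifold $M^+$ to $X^+$, with a retraction $\rho^+\colon W^+\to X^+$ which is a homotopy equivalence. By van Kampen's theorem, $\pi_1(M^+)$ is the quotient of $\pi_1(M)\times\z$ by the normal closure of the elements $(g_i^2,2)$. Since $g_1=1$, we get
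$$
\pi_1(M^+)=\pi_1(M)/\Gamma\times\z/2=\pi_1(W^+).
$$
By duality, $W^+$ is an $h$-cobordism. Hence $\rho^+\times\id\colon M^+\times S^1\to X^+\times S^1$ is homotopic to a diffeomorphism.

\emph{Step 3. Equations.} For $N$ large, choose an embedding $(\rho^-,e)$ of $W^-$ in $X^-\times\rr^N$, with $e(x,s)=(s,0,\dots,0)$ on $U^-\times[0,1]$ and on a collar of $X^-$. The manifold $W^-$ deformation retracts onto the union of these two sets. So the obvious normal framing extends from this union to $W^-$.

Prolong $W^-$ slightly beyond its boundary. On a thin tubular neighbourhood, define $F=(\varphi,\nu)\in\rr\times\rr^{N-1}$. Here $\nu$ denotes the normal coordinates, and $\varphi$ is a function on the prolongation which vanishes transversally on $\partial W^-$, is positive inside and is negative outside. Over $U^-$, we take $\varphi$ to depend on $s$ only.

On the boundary of the neighbourhood, $F$ avoids the ray $\rr_{\geq0}\times0$, whose complement is contractible. So $F$ extends, without new zeros, to a smooth map $X^-\times S^N\to\rr^N$, where $S^N=\rr^N\cup\{\infty\}$. Its zero set is $\partial W^-$, and it is cut out transversally. By extending first over a neighbourhood of the circles $x_i\times S^1$, we arrange that there $F$ depends only on the point of $S^N$.

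Consequently $F=\overline F\circ(c^-\times\id)$ for a smooth map $\overline F$ on $X\times\cc^{n/2}\times S^N$. We may take $\overline F$ to vanish on $X\times\cc^{n/2}\times0$, and to depend only on the last factor near the sets $(x_i,0)\times S^N$. The map $\overline F\circ(c^+\times\id)$ then cuts out $\partial W^+$ transversally in $X^+\times S^N$.

Approximate $\overline F$, in the $\cC^\infty$ topology on a large compact set, by a regular map which still vanishes on $X\times\cc^{n/2}\times0$. The zero sets of its pull-backs are nonsingular algebraic sets
$$
(X^\pm\times0)\sqcup Y^\pm\subset X^\pm\times S^N .
$$
As $X^\pm\times0$ is an irreducible component, $Y^\pm$ is algebraic. Thus $Y^-$ is a model of $M\times S^1$, and $Y^+$ is a model of $M^+$. They are birational, since they agree over $\{t\neq0\}$. The projection $Y^+\to X^+$ is a regular map homotopic to $\rho^+$.

\emph{Step 4. Conclusion.} By Step 2 and Theorem~\ref{theo:banecki}, there is a regular diffeomorphism $Y^+\times S^1\to X^+\times S^1$. So Theorem~\ref{theo:criterion} applies to the model $Y^-\times S^1$ of $M\times S^1\times S^1$.
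\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
Spheres and Grassmannians are rational real algebraic varieties, and a map of degree one from a homology sphere to the sphere is acyclic.
\end{proof}

\end{document}
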